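\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wN}{\widetilde{N}}

\title[Actions with integrable normal bundle]{Isometric actions of simple
groups with integrable normal bundle: An elementary proof of the splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quiroga-Barranco proved that a complete finite volume pseudo-Riemannian
manifold, acted upon isometrically and with a dense orbit by a noncompact
simple Lie group $G$, is finitely covered by a space $(G\times\wN)/\Gamma$ if
the orbits are nondegenerate and their normal bundle is integrable. We give a
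short proof that uses only basic Lie theory and covering spaces. It shows that
the finite covering is unnecessary, and that completeness is needed only to
conclude that $\wN$ is complete. We also recover the double coset description
of the actions with a transverse Riemannian structure or parallelism.
\end{abstract}

\maketitle

\section{Introduction}
\label{section-intro}
Throughout, $G$ denotes a connected noncompact simple Lie group, $\g$ its Lie
algebra, and $M$ a connected manifold with a smooth nontrivial $G$-action. The
model examples are the double cosets $K\backslash L/\Gamma$, where $L$ is a Lie
group containing $G$, $\Gamma$ is a lattice and $K$ is a compact subgroup
commuting with $G$. Zimmer's program \cite{Zimmer-prog} asks how far a general
action preserving a finite volume can be from these models.

When the action preserves a pseudo-Riemannian metric, Quiroga-Barranco
\cite{Quiroga} approached this question through the directions orthogonal to
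the orbits. Write $T\OO$ for the family of tangent spaces to the orbits and
$T\OO^\perp$ for its orthogonal. The main structure theorem of \cite{Quiroga}
deals with the case where $T\OO^\perp$ is integrable. We prove it in the
following stronger form.

\begin{theorem}\label{thm-main}
Let $h$ be a $G$-invariant pseudo-Riemannian metric of finite volume on $M$.
Assume that some orbit is dense, that the orbits are nondegenerate, and that
$T\OO^\perp$ is integrable. Then there are:
\begin{enumerate}
\item a bi-invariant pseudo-Riemannian metric on $G$,
\item a simply connected pseudo-Riemannian manifold $\wN$, and
\item a discrete subgroup $\Gamma\subset G\times\Iso(\wN)$, acting on
$G\times\wN$ by $(a,\sigma)(g,n)=(ga^{-1},\sigma n)$,
\end{enumerate}
such that $M$ is $G$-equivariantly isometric to $(G\times\wN)/\Gamma$. If $M$ is
complete, then so is $\wN$.
\end{theorem}

Theorem~1.1 of \cite{Quiroga} assumes that $M$ is complete and obtains this
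description for a finite covering $\widehat{M}$ of $M$, so it follows by taking
$\widehat{M}=M$. Given a dense orbit, our convention that the action is
nontrivial only rules out a one-point $M$, which is tacitly excluded in
\cite{Quiroga} as well. Earlier splittings of this kind are due to Gromov
\cite{Gromov}, Hern\'andez-Zamora \cite{Hernandez} and Quiroga-Barranco
\cite{Quiroga-Annals}.

The proof in \cite{Quiroga}, to which the later survey \cite{Quiroga-survey}
also refers, has two halves. The first shows that the orbits carry a
bi-invariant metric, using Szaro's local freeness theorem \cite{Szaro} and
Gromov's construction of local Killing fields. It is known that Gromov's
construction can be avoided here. One applies the Borel density theorem or
Furstenberg's lemma to the Gauss map of the action, a method that goes back to
Zimmer \cite{Zimmer-Lorentz}; see \cite{Melnick} and
\cite[Theorem~2.1]{BGZ}. Thus the statements in our
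Section~\ref{section-orbits} are not new, and we use the same Gauss map. We only
reduce the argument to the remark that, on a space of finite volume, a volume
preserving flow cannot rescale a nonzero continuous function. Local freeness
then follows from nondegeneracy.

The second half studies the action map $G\times N\to M$ for a leaf $N$ of
$T\OO^\perp$. O'Neill's submersion equations show that $N$ is totally geodesic,
hence complete, and completeness makes the map a covering. The deck group is
then located, up to finite index, by means of a description of
$\Iso(\widetilde{G})$. Our main simplification is to remove all these steps. We
keep the map, but we write down $\Gamma$ first and check that its orbits are the
fibers. The covering property, the discreteness of $\Gamma$ and the completeness
of $\wN$ follow at once. The model for this is the classical description of a
flat principal bundle by its holonomy group \cite[Chapter~II]{KN}, an argument
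which turns out to need neither a free nor a proper action. For closed groups of
Riemannian isometries, a related passage from local to global splittings was
made by Abels and Strantzalos \cite{Abels}.

Since Theorem~\ref{thm-main} does not require completeness, it applies directly
to compact manifolds and gives the next result.

\begin{theorem}\label{thm-transverse}
Let $M$ be compact. Assume that some orbit is dense and that $G$ preserves a
pseudo-Riemannian metric with nondegenerate orbits.
\begin{enumerate}
\item If the foliation by orbits has a transverse Riemannian structure, then $M$
has a $G$-equivariant finite covering of the form
$(G\times K\backslash H)/\Gamma$.
\item If it has a transverse parallelism, then $M$ itself is $G$-equivariantly
diffeomorphic to a space $(G\times H)/\Gamma$.
\end{enumerate}
Here $H$ is a connected Lie group, $K\subset H$ is a compact subgroup, and
$\Gamma$ is a discrete cocompact subgroup of $G\times H$ with $G\Gamma$ dense.
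\end{theorem}

This yields the nontrivial implications in the equivalences of
\cite[Theorems~1.2 and 1.3]{Quiroga}, whose converses amount to writing down a
product metric. Those two theorems also have a supplement on $H$ and $\Gamma$
when $G$ has higher rank, which we do not reprove.

Section~\ref{section-orbits} determines the metric along the orbits, and
Section~\ref{section-proof} completes the proof of Theorem~\ref{thm-main}.
Section~\ref{section-transverse}, which that proof does not use, is devoted to
Theorem~\ref{thm-transverse}.

\section{The metric on the orbits of a simple group of isometries}
\label{section-orbits}
For $X\in\g$, let $X^*$ be the vector field on $M$ with flow $\exp(tX)$. Then
$T_x\OO=\{X^*_x : X\in\g\}$ and $dg(X^*_x)=(\Ad(g)X)^*_{gx}$. A $G$-invariant
metric $h$ defines, for each $x\in M$, a symmetric bilinear form
$B_x(X,Y)=h(X^*_x,Y^*_x)$ on $\g$, and these forms satisfy:
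\begin{equation}\label{eq-equivariance}
	B_{gx}(\Ad(g)X,\Ad(g)Y)=B_x(X,Y).
\end{equation}

Call $A\in\g$ \emph{hyperbolic} if $\ad(A)$ is diagonalizable over $\R$. Nonzero
hyperbolic elements exist: in a Cartan decomposition
$\g=\mathfrak{k}\oplus\mathfrak{p}$ the elements of $\mathfrak{p}$ are
hyperbolic, and $\mathfrak{p}\neq0$ because $G$ is noncompact (see
\cite[Chapter~VI]{Knapp}). Their span is $\Ad(G)$-invariant, hence an ideal, so
the hyperbolic elements span $\g$.

\begin{lemma}\label{lemma-invariant}
If $h$ has finite volume, then every $B_x$ is $\Ad(G)$-invariant.
\end{lemma}
\begin{proof}
Since $G$ is connected, we have to show that:
\begin{equation}\label{eq-skew}
	B_x([A,X],Y)+B_x(X,[A,Y])=0
\end{equation}
for all $A,X,Y\in\g$. By linearity we may assume that $A$ is hyperbolic and that
$[A,X]=\alpha X$, $[A,Y]=\beta Y$ with $\alpha,\beta\in\R$. The left side of
\eqref{eq-skew} is then $(\alpha+\beta)f(x)$, where $f(x)=B_x(X,Y)$. So suppose
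that $\alpha+\beta\neq0$. By \eqref{eq-equivariance}:
$$
	f(\exp(tA)x)=e^{-t(\alpha+\beta)}f(x).
$$
Hence the flow of $A^*$ carries the open sets $\{|f|>c\}$, $c>0$, onto one
another, and they all have the same volume. This volume is zero, because the
sets decrease to the empty set as $c\to\infty$ and $M$ has finite volume. An
open set of volume zero is empty, so $f=0$.
\end{proof}

\begin{lemma}\label{lemma-constant}
Suppose in addition that some orbit is dense and that the orbits are
nondegenerate. Then $B_x$ is a nondegenerate form $B$ independent of $x$. In
particular, $X\mapsto X^*_x$ is a linear isometry from $(\g,B)$ onto $T_x\OO$
for every $x\in M$.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma-invariant} and \eqref{eq-equivariance} give $B_{gx}=B_x$. So
the continuous map $x\mapsto B_x$ is constant on a dense orbit, and therefore on
$M$. The kernel of its value $B$ is an ideal, so $B$ is zero or nondegenerate.
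If $B$ were zero, every $T_x\OO$ would be both totally isotropic and
nondegenerate, hence zero, and the action would be trivial. Finally, $X^*_x=0$
implies $B(X,\cdot)=0$, and so $X=0$.
\end{proof}

Under these hypotheses the orbits therefore form a foliation $\OO$, and
$TM=T\OO\oplus T\OO^\perp$ is a $G$-invariant splitting into smooth
nondegenerate subbundles.

\section{Proof of Theorem~\ref{thm-main}}
\label{section-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Give $G$ the bi-invariant metric defined by $B$. As $G$ preserves $h$ and
$T\OO^\perp$, each of its elements maps every leaf of $T\OO^\perp$ isometrically
onto a leaf. Fix any such leaf $N$, and let $p:\wN\to N\subset M$ be its
universal covering, with the pulled back metric. Define:
\begin{gather*}
	\Phi:G\times\wN\to M,\qquad \Phi(g,n)=g\,p(n),\\
	\Gamma=\{(a,\sigma)\in G\times\Iso(\wN) : p\circ\sigma=a\circ p\}.
\end{gather*}
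The map $\Phi$ is $G$-equivariant for left translations on the first factor. The
set $\Gamma$ is a subgroup, and its action $(a,\sigma)(g,n)=(ga^{-1},\sigma n)$
is isometric, commutes with $G$ and leaves $\Phi$ invariant.

\smallskip
\emph{Claim 1: $\Phi$ is a surjective local isometry.}
The differential of $\Phi$ at $(e,n)$ is $(X,v)\mapsto X^*_{p(n)}+dp(v)$. By
Lemma~\ref{lemma-constant}, it is an isometry onto
$T_{p(n)}\OO\oplus T_{p(n)}\OO^\perp=T_{p(n)}M$. By equivariance, $\Phi$ is a
local isometry everywhere, and so its image $GN$ is open. The same holds for
every leaf. Since $G$ permutes the leaves, the open sets $GN'$, with $N'$ a
leaf, are pairwise equal or disjoint. They cover the connected manifold $M$, so
$GN=M$.

\smallskip
\emph{Claim 2: if $\Phi(g,n)=\Phi(g',n')$, then exactly one
$(a,\sigma)\in\Gamma$ takes $(g,n)$ to $(g',n')$.}
We are forced to take $a=(g')^{-1}g$. This element sends $p(n)$ to $p(n')$, so
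it maps the leaf $N$ isometrically onto itself. This isometry of $N$ has exactly
one lift $\sigma\in\Iso(\wN)$ with $\sigma n=n'$, which proves the claim.

\smallskip
Every $z\in G\times\wN$ has an open neighborhood $U$ on which $\Phi$ is
injective. By Claim~2, $\Phi^{-1}(\Phi(U))$ is the disjoint union of the sets
$\gamma U$, $\gamma\in\Gamma$, and each of them is mapped isometrically onto
$\Phi(U)$. Hence $\Phi$ is a covering with deck group $\Gamma$, and it induces a
$G$-equivariant isometry $(G\times\wN)/\Gamma\to M$. The open subset
$\{\gamma : \gamma z\in U\}$ of $G\times\Iso(\wN)$ meets $\Gamma$ only in the
identity, so $\Gamma$ is discrete.

Finally, geodesics lift through the isometric covering $\Phi$. So if $M$ is
complete, then the product $G\times\wN$ is complete, and so is its factor $\wN$.
\end{proof}

\begin{remark}
The hypotheses of Theorem~\ref{thm-main} do not imply completeness. Let
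$G=H=\SL(2,\R)$ and let $\Gamma$ be an irreducible cocompact lattice in
$G\times H$. Give $G$ a bi-invariant metric and $H$ an incomplete right
invariant Lorentzian metric, which exists by \cite{Guediri}. Then
$(G\times H)/\Gamma$ satisfies the hypotheses and is incomplete.
\end{remark}

\section{Manifolds with a transverse Riemannian structure or parallelism: Proof
of Theorem~\ref{thm-transverse}}
\label{section-transverse}
We first check integrability. The statement below is known
\cite{Quiroga-Annals,Quiroga}. Our argument is the one Zeghib uses in
\cite[Theorem~5.3]{Zeghib}, with all of $G$ in place of an isotropy group.

\begin{lemma}\label{lemma-integrable}
Under the hypotheses of Lemma~\ref{lemma-constant}, if $M$ is compact and $h$ is
positive definite on $T\OO^\perp$, then $T\OO^\perp$ is integrable.
\end{lemma}
\begin{proof}
Identify each $T_x\OO$ with $\g$. The $T\OO$-component of the bracket of two
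sections of $T\OO^\perp$ defines a $\g$-valued $2$-form $\Omega$ on
$T\OO^\perp$, and $\Omega(dg(u),dg(v))=\Ad(g)\Omega(u,v)$. The values of
$\Omega$ on pairs of unit vectors thus form a compact $\Ad(G)$-invariant subset
of $\g$. Now the vectors with bounded $\Ad(G)$-orbit form an ideal. This ideal
is not $\g$, since $\ad(A)$ has a nonzero real eigenvalue when $A\neq0$ is
hyperbolic. So it is zero, and $\Omega=0$.
\end{proof}

We will use the classical fact that the isometry group of a connected Riemannian
manifold, complete or not, is a Lie group acting smoothly and properly (see
\cite[Chapters~I and VI]{KN}). In particular, its closed subgroups have closed
orbits and compact stabilizers.

\begin{proof}[Proof of Theorem~\ref{thm-transverse}]
(1) The transverse structure gives a $G$-invariant positive definite metric on
$TM/T\OO\cong T\OO^\perp$. Use it in place of the original metric on this
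summand. By Lemma~\ref{lemma-integrable}, the construction of
Section~\ref{section-proof} applies, and $\wN$ is Riemannian. We choose $N$ so
that it contains a point $p(n_0)$ with dense orbit.

Let $\Lambda$ be the projection of $\Gamma$ to $\Iso(\wN)$ and let $L$ be its
closure. By Claim~2, the preimage under $\Phi$ of the dense orbit is
$G\times\Lambda n_0$, and it is dense because $\Phi$ is open. So $Ln_0$ is dense
and closed, that is, $L$ is transitive. Since $\wN$ is connected, the identity
component $H$ of $L$ is transitive too. Hence $L=HL_{n_0}$, where the stabilizer
$L_{n_0}$ is compact, and the open subgroup $H$ has finite index in $L$.

Put $K=H\cap L_{n_0}$ and $\Gamma'=\Gamma\cap(G\times H)$. Then $\Gamma'$ has
finite index in $\Gamma$. Its projection $\Lambda\cap H$ is dense in $H$, so
$G\Gamma'$ is dense in $G\times H$. Identify $K\backslash H$ with $\wN$ by
$Ks\mapsto s^{-1}n_0$. Each $\gamma\in\Gamma'$ then acts on
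$G\times K\backslash H$ as right translation by $\gamma^{-1}$, and $\Phi$
induces a $G$-equivariant finite covering
$(G\times K\backslash H)/\Gamma'\to M$. As $M$ and $K$ are compact, $\Gamma'$ is
cocompact.

(2) The parallelism gives a $G$-invariant frame of $T\OO^\perp$. Declare it
orthonormal and proceed as in (1). The frame pulls back by $p$ to a frame on
$\wN$. This frame is preserved by $\Lambda$, because $p\circ\sigma=a\circ p$ for
$(a,\sigma)\in\Gamma$, and hence by $L$. An isometry of $\wN$ that fixes a frame
at one point is the identity, so $L_{n_0}$ is trivial. Therefore $K$ is trivial,
$L=H$ and $\Gamma'=\Gamma$, which gives $M=(G\times H)/\Gamma$.
\end{proof}

\end{document}
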